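\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\Frac}{Frac}
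\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A power saving for return sets]{A power saving in the Dynamical Mordell-Lang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an endomorphism of a quasi-projective variety $X$ in characteristic $0$, let $Y\subseteq X$ be a subvariety of dimension $r$, and let $x\in X$. Bell, Ghioca and Tucker proved that $\{n\in\N\colon\Phi^n(x)\in Y\}$ consists of finitely many arithmetic progressions and an exceptional set of Banach density zero. We show that the exceptional set has $O((N\log N)^{r/(r+1)})$ elements in every interval of length $N$, provided that $Y$ contains no critical periodic subvariety. The map may be ramified, and there is no restriction on its degree growth or on the dimensions of $X$ and $Y$. We give applications to the zeros of linear and nonlinear recurrences with variable coefficients.
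\end{abstract}

\maketitle

\section{Introduction}

The Skolem-Mahler-Lech theorem and the Mordell-Lang theorem for a cyclic group both describe the times at which an orbit lies on a given subvariety. In the first case one iterates a linear map, and in the second a translation of a semiabelian variety. Ghioca and Tucker \cite{GT} conjectured that the answer is the same for every algebraic dynamical system. Throughout this paper, $K$ is an algebraically closed field of characteristic $0$, subvarieties are closed, and $\N$ contains $0$.

\begin{conjecture}
\label{DML}
Let $\Phi$ be an endomorphism of a quasi-projective variety $X$ over $K$. For every subvariety $Y$ and every $x\in X(K)$, the return set
$$S:=\{n\in\N\colon \Phi^n(x)\in Y\}$$
is a finite union of arithmetic progressions.
\end{conjecture}

Here a single integer counts as a progression. The conjecture is known for \'etale maps \cite{BGT10}, where the orbit can be interpolated by $p$-adic analytic functions. Among ramified maps, it is known for endomorphisms of $\bA^2$ \cite{Xie17,Xie23} and for several other special families; see the survey \cite{Xie23}.

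For arbitrary maps there is the theorem of Bell, Ghioca and Tucker \cite[Theorem~1.4 and Corollary~1.5]{BGT15}: after finitely many progressions are removed from $S$, what remains has Banach density zero. They prove this for all continuous self-maps of Noetherian spaces. Ergodic approaches are due to Favre \cite{Favre}, Gignac \cite{Gignac} and Petsche \cite{Petsche}, and a version uniform in $x$ is due to Xie \cite[Theorem~5.2]{Xie23}. These statements give no rate of decay, and for general Noetherian spaces no rate exists (Remark~\ref{no rate}). Our aim is to obtain a rate for varieties. We need two definitions.

\begin{definition}
For $E\subseteq\N$, let $\nu_E(N)$ be the largest number of elements of $E$ among $N$ consecutive integers. Thus $E$ has Banach density zero exactly when $\nu_E(N)=o(N)$.
\end{definition}

\begin{definition}
An irreducible subvariety $Z\subseteq X$ is \emph{periodic} if $\Phi^k(Z)$ is a dense subset of $Z$ for some $k\ge1$. It is a \emph{critical} periodic subvariety if, moreover, $\Phi^k$ is ramified at the generic point of $Z$.
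\end{definition}

By the chain rule, the choice of $k$ does not matter. For smooth $X$, being critical means that the Jacobian determinant of $\Phi^k$ vanishes identically on $Z$. We write $\log^*N$ for the number of times the logarithm must be applied to $N$ to reach a number at most $1$.

\begin{theorem}
\label{main result}
Let $\Phi$ be an endomorphism of a quasi-projective variety $X$ over $K$, let $Y\subseteq X$ be a subvariety of dimension $r$, and let $x\in X(K)$. Assume that
\begin{enumerate}
\item[(i)] $Y$ contains no critical periodic subvariety; or
\item[(ii)] $\Phi$ is finite, and the critical periodic subvarieties contained in $Y$ are finitely many points.
\end{enumerate}
Then $S$ is the union of finitely many arithmetic progressions and a set $E$ with
$$\nu_E(N)=O\left((N\log N)^{\frac{r}{r+1}}\right).$$
If in addition $Y$ contains no periodic subvariety of positive dimension, then $\nu_E(N)=O(\log^*N)$.
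\end{theorem}

The implied constants depend on $X,\Phi,Y,x$, but the exponent depends only on $r$. We give two applications in which no hypothesis on periodic subvarieties remains.

\begin{cor}
\label{nonlinear}
Let $d\ge1$, let $a\in K[t]$ be nonzero, and let $P$ be any polynomial over $K$ in $d$ variables. If a sequence in $K$ satisfies
$$u_{n+d}=a(n)u_n+P(n,u_{n+1},\dots,u_{n+d-1})\qquad(n\in\N),$$
then $\{n\colon u_n=0\}$ is the union of finitely many arithmetic progressions and a set $E$ with $\nu_E(N)=O((N\log N)^{d/(d+1)})$.
\end{cor}

\begin{cor}
\label{linear}
Let $(x_n)$ be an orbit of an unramified endomorphism of a quasi-projective variety over $K$. Let $a_0,\dots,a_{d-1}$ be regular functions on an open set containing the orbit, with $a_0(x_n)\ne0$ for all $n$. Then the conclusion of Corollary~\ref{nonlinear} holds for every sequence in $K$ satisfying
$$u_{n+d}=a_0(x_n)u_n+\dots+a_{d-1}(x_n)u_{n+d-1}\qquad(n\in\N).$$
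\end{cor}

The closest earlier results are the gap principles. Benedetto, Ghioca, Kurlberg and Tucker \cite{BGKT} showed that exceptional return times grow like a tower of exponentials for coordinatewise maps of $(\bP^1)^g$. Huang \cite{Huang} proved a gap principle for more general maps over number fields, when $Y$ contains only finitely many periodic points and no periodic subvariety of positive dimension. The last assertion of Theorem~\ref{main result} is of this type, and it allows infinitely many periodic points on $Y$. See \cite{Yang} for a recent discussion of such very sparse sets, and \cite{GOSS} for a quantitative result on semiabelian varieties in positive characteristic. For recurrences as in Corollary~\ref{linear} over a one-dimensional base, cases in which $E$ is finite are proved in \cite{BBY,GX}.

The main point of Theorem~\ref{main result} is the situation these gap principles leave out, where the orbit converges $p$-adically to a periodic subvariety of positive dimension inside $Y$. As far as we know, no general power saving was available there. For an example, take $d=2$, $a=t+1$ and $P=u_{n+1}^2$ in Corollary~\ref{nonlinear}. The associated map of $\bA^3$ has exponential degree growth, the orbit meets the ramification locus modulo every prime, and $Y$ contains an invariant line.

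The key to the proof is Proposition~\ref{key}. As in \cite{Huang}, the orbit converges exponentially to a $p$-adic analytic arc. If the arc lies in $Y$, we use Nakayama's lemma to find a linear recurrence for the values along the orbit of an equation of $Y$. Its coefficients are exponentially close to analytic functions of $n$. As in \cite[Lemma~2.1]{BGT15}, we then look at short patterns $n,n+a_1,\dots,n+a_s$ in $S$. Each pattern forces a certain analytic resultant to be very small at $n$. The recurrence may be singular at points of $\Z_p$, which prevents us from interpolating its solutions. So we estimate the resultant at a point far from $\Z_p$, where interpolation is possible, and this bounds its number of zeros linearly in the length of the pattern.

We have not been able to remove the hypothesis on critical periodic subvarieties, so the following question remains open.

\begin{question}
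\label{question}
Is there always a $c>0$ with $\nu_E(N)=O(N^{1-c})$, even when neither \textup{(i)} nor \textup{(ii)} holds?
\end{question}

A positive answer would give the same bound for all rational self-maps (Remark~\ref{cones}).

The paper is organized as follows. Section~\ref{lemmas} contains four lemmas that do not involve the orbit. In Section~\ref{proofs} we prove Proposition~\ref{key} and deduce Theorem~\ref{main result} and the two corollaries. Section~\ref{remarks} comments on the hypotheses.

\section{Some technical lemmas}
\label{lemmas}

Let $p$ be an odd prime, and normalize the absolute value of $\C_p$ by $|p|=1/p$. Vectors carry the maximum norm, and the Tate algebra $\C_p\langle z\rangle$ carries the Gauss norm. For $\varphi\ne0$, the Weierstrass degree $\wdeg\varphi$ is the largest index of a coefficient of absolute value $\|\varphi\|$. Part (b) of the first lemma is the mechanism behind the gap principle of \cite{BGKT}.

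\begin{lemma}
\label{small values}
Let $0\ne\varphi\in\C_p\langle z\rangle$ and let $H\ge\wdeg\varphi$.
\begin{enumerate}
\item[(a)] Among $N$ consecutive integers $n$, at most $H$ satisfy $|\varphi(n)|<\|\varphi\|N^{-H}$.
\item[(b)] If $C>0$ and $0<\theta<1$, then $E:=\{n\in\N\colon|\varphi(n)|\le C\theta^n\}$ satisfies $\nu_E(N)=O(\log^*N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass preparation, $|\varphi(n)|=\|\varphi\|\prod_i|n-\zeta_i|$, with $\wdeg\varphi$ factors. For each $i$, at most one of $N$ consecutive integers satisfies $|n-\zeta_i|<1/N$. This gives (a).

In (b), the set $E$ is finite if $\wdeg\varphi=0$. Otherwise there are $C'>0$ and $\theta'<1$ such that each $n\in E$ satisfies $|n-\zeta_i|\le C'\theta'^{\,n}$ for some $i$. If $n_1<\dots<n_k$ belong to the same $i$, then $n_{j+1}-n_j\ge|n_{j+1}-n_j|^{-1}\ge\theta'^{-n_j}/C'$. If they lie in an interval of length $N$, this gives $n_{k-1}=O(\log N)$, and then $k=O(\log^*N)$.
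\end{proof}

We shall use Poonen's interpolation theorem \cite[Theorem~1]{Poonen} in the following form. Let $\fo$ be the ring of integers of a finite extension of $\Q_p$. If $f\in\fo\langle z_1,\dots,z_d\rangle^d$ is congruent to the identity modulo $p^2$, and $z\in\fo^d$, then $n\mapsto f^n(z)$ is given by an element of $\fo\langle n\rangle^d$. The factorization in the next proof is the usual slope factorization of twisted polynomials (compare \cite{Kedlaya}).

\begin{lemma}
\label{recurrence lemma}
Let $L/\Q_p$ be a finite extension with ring of integers $\fo$, and let $m\ge1$. For $0\le i\le m$ let $P_i=\alpha_i(1+ph_i)$, where $\alpha_i\in L$, $h_i\in\fo\langle z\rangle$ and $\alpha_0\alpha_m\ne0$. Let $\mathcal S$ be the space of sequences $(u_a)_{a\in\N}$ in $\C_p$ satisfying
$$P_0(a)u_a+\dots+P_m(a)u_{a+m}=0\qquad(a\in\N).$$
Assume that no nonzero element of $\mathcal S$ vanishes on an infinite arithmetic progression. Then there is a constant $C$ such that, for every $u\in\mathcal S$ and every $\ell\ge2$,
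$$|u_a|\ge p^{-C\ell}\max_{i<m}|u_i|$$
for all but at most $C\log\ell$ integers $a\in[0,\ell]$.
\end{lemma}

\begin{proof}
Enlarge $L$ so that it contains the roots of $\sum\alpha_iT^i$. Let $\pi$ be a uniformizer and $k$ the residue field. Let $\rho$ be a root, and let $e$ be the number of roots of absolute value $|\rho|$, counted with multiplicity. We first construct $e$ independent solutions of growth $|\rho|^a$.

The twisted polynomial ring $\fo\langle z\rangle[T]$, with $Th(z)=h(z+1)T$, acts on sequences, $T$ being the shift. Put $u_a=\rho^aw_a$ and divide the recurrence by an $\alpha_i\rho^i$ of largest absolute value. It becomes $\mathcal Dw=0$, where $\mathcal D\in\fo\langle z\rangle[T]$ and
$$\mathcal D\equiv\kappa T^{i_0}\overline Q(T)\pmod\pi.$$
Here $\kappa\in k^*$, the polynomial $\overline Q\in k[T]$ is monic of degree $e$, and $\overline Q(0)\ne0$.

Left multiplication by $T$ is bijective on $k[z][T]/k[z][T]\overline Q$. Hence every element of $k[z][T]$ of degree at most $m$ in $T$ has the form $U'\overline Q+\kappa T^{i_0}Q'$, with $\deg Q'<e$ and $\deg U'\le m-e$. Successive approximation, as in Hensel's lemma, now gives $\mathcal D=UQ$, with $Q$ monic of degree $e$ and $Q\equiv\overline Q\pmod\pi$.

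In terms of $\mathbf w_a=(w_a,\dots,w_{a+e-1})^{\mathsf T}$, the equation $Qw=0$ reads $\mathbf w_{a+1}=G(a)\mathbf w_a$, where $G\in\GL_e(\fo\langle z\rangle)$ is constant modulo $\pi$. Put $G_q(z)=G(z+q-1)\cdots G(z)$. If $q_1$ is divisible by $p^2$ and by the order of $G$ modulo $\pi$, then $G_{q_1}\equiv1\pmod\pi$ and $G_{jq_1}\equiv G_{q_1}^j\pmod{p^2}$. So $G_q\equiv1\pmod{p^2}$ for some multiple $q$ of $q_1$. Apply Poonen's theorem to $(z,\mathbf w)\mapsto(z+q,G_q(z)\mathbf w)$. It shows that for each $L$-valued solution of $Qw=0$ and each $b$, the function $a\mapsto w_{b+qa}$ is given by an element of $L\langle z\rangle$. Note also that $\|\mathbf w_a\|$ is independent of $a$.

Do this for roots $\rho_1,\dots,\rho_h$ representing the distinct absolute values, with a common $q$. The resulting subspaces of $\mathcal S$ have distinct growth rates and their dimensions add up to $m$. So $\mathcal S$ is their direct sum. Fix $b\in\{0,\dots,q-1\}$. For $u\in\mathcal S$ we obtain
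\begin{equation}
\label{expansion}
u_{b+qa}=\sum_{j=1}^h\rho_j^{qa}\varphi_j(a),
\end{equation}
where the $\varphi_j$ depend linearly on $u$ and lie in the $\C_p$-span of a fixed finite-dimensional subspace of $L\langle z\rangle$. This subspace has a basis in $\fo\langle z\rangle$ with linearly independent reductions. So the nonzero $\varphi_j$ have Weierstrass degree at most some $H$ independent of $u$. By hypothesis $u\mapsto(\varphi_j)_j$ is injective, so $\max_j\|\varphi_j\|\ge c\max_{i<m}|u_i|$ with $c>0$ independent of $u$.

By Lemma~\ref{small values}(a), all but $hH$ integers $a\in[0,\ell]$ satisfy
$$(\ell+1)^{-H}\|\varphi_j\|\le|\varphi_j(a)|\le\|\varphi_j\|\qquad\text{for all }j.$$
For such $a$, two nonzero terms of \eqref{expansion}, with indices $i\ne j$, can have the same absolute value only if $qa\log|\rho_i/\rho_j|$ is within $H\log(\ell+1)$ of $\log(\|\varphi_j\|/\|\varphi_i\|)$. This excludes $O(\log\ell)$ further values of $a$, uniformly in $u$. For the remaining ones, $|u_{b+qa}|$ is the largest absolute value of a term, which gives the required bound.
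\end{proof}

The next lemma bounds the periods of ideals. Its proof uses the Picard-Vessiot construction for difference equations (see \cite[Chapter~1]{vdPS}).

\begin{lemma}
\label{periods}
Let $F$ be a field of characteristic $0$ with an automorphism $\tau$. Assume that the fixed field $\mathcal C$ of $\tau$ is algebraically closed. Let $(\cO,\fm)$ be a Noetherian local $F$-algebra with residue field $F$, and let $\sigma$ be a local endomorphism of $\cO$ which extends $\tau$ and is surjective on $\fm/\fm^2$. Then there is $q_0\ge1$ with the following property: if $J$ is an ideal and $\sigma^q(J)\subseteq J$ for some $q\ge1$, then $\sigma^{q_0}(J)\cO=J$.
\end{lemma}

\begin{proof}
An element that is periodic under a field automorphism is algebraic over the fixed field. Thus the periodic elements of $F$ lie in $\mathcal C$. The semilinear map $\sigma$ is surjective, hence bijective, on each $\fm^i/\fm^{i+1}$, and so on each $V_j:=\cO/\fm^j$.

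Let $G\in\GL_n(F)$ be the matrix of $\sigma$ on $\fm/\fm^2$. Extend $\tau$ to $F[\GL_n]$ by $\tau(\Xi)=G^{-1}\Xi$, where $\Xi$ is the generic matrix. Choose a prime ideal that is maximal among the $\tau$-periodic primes, let $q_0$ be its period, and let $R_0$ be the quotient ring. Then $\tau_0:=\tau^{q_0}$ acts on $R_0$. No nonzero proper ideal of $R_0$ is periodic, since its minimal primes would be periodic.

We claim that every periodic element $c$ of $F_0:=\Frac R_0$ lies in $\mathcal C$. The ideal of denominators of a periodic element is periodic, so all periodic elements lie in $R_0$. If $c\notin\mathcal C$, it follows that $c-\alpha$ is a unit of $R_0$ for every $\alpha\in\mathcal C$. The image of $c\colon\Spec R_0\to\bA^1_F$ is then a constructible set omitting infinitely many points, so $c$ is algebraic over $F$. Its minimal polynomial has periodic coefficients. Hence $c\in\mathcal C$ after all.

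The columns of $\Xi$ give a $\sigma^{q_0}$-fixed basis of $(\fm/\fm^2)\otimes F_0$. Taking monomials, we get fixed bases of all the $(\fm^i/\fm^{i+1})\otimes F_0$. Fix $j$. To lift these to a fixed basis of $V_j$, one has to solve successively finitely many equations $\tau_0(y)-y=b$. When such an equation has no solution in the field constructed so far, adjoin an indeterminate $y$ and put $\tau_0(y)=y+b$. This creates no new fixed elements. Indeed, a fixed nonconstant rational function of $y$, written in lowest terms, would give a fixed monic polynomial $y^e+\beta y^{e-1}+\cdots$ with $e\ge1$, and then $-\beta/e$ would solve the equation. We thus obtain a field $F_1\supseteq F_0$, all of whose periodic elements lie in $\mathcal C$, such that $V_j\otimes F_1$ has a $\sigma^{q_0}$-fixed basis.

Let $J_j$ be the image of $J$ in $V_j$. Comparing dimensions gives $\sigma^q(J_j)=J_j$. So the reduced echelon matrix of $J_j\otimes F_1$ in the fixed basis has periodic entries. These lie in $\mathcal C$, whence $\sigma^{q_0}(J_j)=J_j$. Therefore $\sigma^{q_0}(J)\cO+\fm^j=J+\fm^j$ for every $j$, and Krull's intersection theorem finishes the proof.
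\end{proof}

\begin{lemma}
\label{elimination}
Let $D$ be a domain of characteristic $0$, let $T=(T_0,\dots,T_{m-1})^{\mathsf T}$, and let $y_1,\dots,y_s$ be rows of $m$ variables, with $s\ge0$. Let $Q_1,\dots,Q_k\in D[T]$ be forms whose common zero set in $\bP^{m-1}_{\Frac D}$ has dimension less than $s$. Then there is a nonzero $\Theta\in D[y_1,\dots,y_s]$, homogeneous in each row, such that:
\begin{enumerate}
\item[(a)] for some $e$, each $\Theta T_i^e$ lies in the ideal $(Q_1,\dots,Q_k,y_1T,\dots,y_sT)$ of $D[y_1,\dots,y_s,T]$;
\item[(b)] after applying any homomorphism $D\to\C_p$ and giving values in $\C_p^m$ to all rows but one, $\Theta$ becomes a constant times a product of linear forms in the remaining row.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible component of the zero set, of dimension $s'-1$, has a Chow form in $y_1,\dots,y_{s'}$ with coefficients in $\Frac D$. It vanishes exactly when $y_1T,\dots,y_{s'}T$ have a common geometric zero on the component \cite[Chapter~3]{GKZ}. Let $\Theta_0$ be the product of these Chow forms (so $\Theta_0=1$ if the zero set is empty). By the Nullstellensatz, (a) holds for $\Theta=\delta\Theta_0^e$, with suitable $e$ and $0\ne\delta\in D$.

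Give all rows but one values in $\overline{\Frac D}$. In the remaining row, the zero set of $\Theta$ is either everything or a finite union of hyperplanes. So $\Theta$ factors as in (b). The forms of a given degree that factor in this way make up a closed cone defined over $\Q$, namely the cone over the image of a product of projective spaces. The equations of this cone hold identically for the coefficients of $\Theta$, so they still hold after specialization.
\end{proof}

\section{Proof of the main results}
\label{proofs}

We first work over $\Z_p$. Let $\cX$ be a separated $\Z_p$-scheme of finite type with generic fibre $X$. Let $\Phi\colon\cV\lra\cX$ be a $\Z_p$-morphism defined on an open subscheme $\cV$, and let $x_n\in\cV(\Z_p)$ satisfy $x_{n+1}=\Phi(x_n)$ for $n\in\N$. By \emph{passing to progressions} we mean discarding finitely many terms and treating separately the $\Phi^q$-orbits $(x_{b+qn})_n$, for some $q$. All the conclusions we seek can be checked after doing so.

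Let $\Lambda:=\Z_p[[pt]]\subseteq\Z_p\langle t\rangle$. This local ring is stable under $t\mapsto pb+qt$ for $b,q\in\N$, and
\begin{equation*}
\tag{$*$}
\|\varphi\|\le p^{-\wdeg\varphi}\qquad\text{for }0\ne\varphi\in\Lambda.
\end{equation*}

\begin{definition}
A \emph{limit arc} of the orbit is a point $\gamma\in U(\Lambda)$, where $U\subseteq\cX$ is an affine open containing all the $x_n$, such that $x_n\equiv\gamma(pn)\pmod{p^n}$ for all $n$.
\end{definition}

Suppose that $\gamma$ is a limit arc. It sends the closed point of $\Spec\Lambda$ to the common reduction of the $x_n$ with $n\ge1$. So $\Phi(\gamma(t))$ is a well-defined point of $U(\Lambda)$. At $t=pn$ it is congruent to $\gamma(t+p)$ modulo $p^n$, so Lemma~\ref{small values}(b) gives
$$\Phi(\gamma(t))=\gamma(t+p).$$
Hence the image $\eta\in X$ of the generic point of $\Spec\Lambda$ is fixed by $\Phi$. We call $\eta$ the \emph{generic point of the arc}. A function $h\in\cO(U)$ vanishes at $\eta$ exactly when $h\circ\gamma=0$. Note that $\gamma(pb+qt)$ is a limit arc of $(x_{b+qn})_n$, with the same generic point.

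The following lemma is a version of the approximate interpolation used by Huang \cite{Huang}. The proof adapts the Mahler series of \cite{Poonen}.

\begin{lemma}
\label{arcs}
After passing to progressions, the orbit has a limit arc.
\end{lemma}

\begin{proof}
Since $\cX(\Z/p^6\Z)$ is finite, we may assume that all the $x_n$ are congruent modulo $p^6$. Choose an affine open $U$ containing their reduction, and embed it in $\bA^d$ with $x_0$ at the origin. On this residue class, $\Phi$ is given by power series $F\in\Z_p[[z]]^d$ with $F(0)\equiv0\pmod{p^6}$. The map $f(z):=p^{-3}F(p^3z)$ lies in $\Z_p\langle z\rangle^d$ and is linear modulo $p^3$, and $x_n=p^3f^n(0)$.

Choose $q$ with $f^{2q}\equiv f^q\pmod{p^3}$, and let $\sigma$ be the operator $\varphi\mapsto\varphi\circ f^q$ on $\Z_p\langle z\rangle$. Since $\sigma^2\equiv\sigma\pmod{p^3}$, the operators $\sigma^{p^k}$ converge to an idempotent $\epsilon$, which commutes with $\sigma$ and is congruent to it modulo $p^3$. Both $\sigma(1-\epsilon)$ and $(\sigma-1)\epsilon$ are divisible by $p^3$. Thus
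$$\sigma^n\equiv\sigma^n\epsilon=\sum_{k\ge0}\binom nk(\sigma-1)^k\epsilon\pmod{p^{3n}}.$$
For $0\le b<q$ put
$$\gamma(t):=p^3\sum_{k\ge0}\binom{t/p}{k}\bigl((\sigma-1)^k\epsilon z\bigr)\bigl(f^b(0)\bigr).$$
This series converges in $\Lambda^d$, because $p^{3k}\binom{t/p}{k}=\frac{p^k}{k!}\prod_{j<k}(pt-jp^2)$. It satisfies $x_{b+qn}\equiv\gamma(pn)\pmod{p^n}$. By Lemma~\ref{small values}(b), it satisfies the equations of $U$.
\end{proof}

\begin{prop}
\label{key}
Assume that the orbit has a limit arc $\gamma$ with generic point $\eta$. Let $Y\subseteq X$ be a reduced closed subscheme and let $S:=\{n\colon x_n\in Y\}$. If $\eta\in Y$, assume that $\Phi$ is unramified at $\eta$, and put $s:=\dim\cO_{Y,\eta}$. Then $S$ is the union of finitely many arithmetic progressions and a set $E$ such that:
\begin{enumerate}
\item[(a)] $\nu_E(N)=O(\log^*N)$ if $\eta\notin Y$, or $s=0$, or $\eta$ is a closed point of $X$;
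\item[(b)] $\nu_E(N)=O((N\log N)^{(s+1)/(s+2)})$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
If $h\in\cO(U)$ does not vanish at $\eta$, then $h(x_n)=0$ implies $|h(\gamma(pn))|\le p^{-n}$. So Lemma~\ref{small values}(b) gives
\begin{equation}
\label{sparse zeros}
\nu_{\{n\colon h(x_n)=0\}}(N)=O(\log^*N).
\end{equation}
This settles the case $\eta\notin Y$. From now on $\eta\in Y$. Let $(\cO,\fm)$ be the local ring of $X$ at $\eta$, let $k(\eta)$ be its residue field, and let $\sigma:=\Phi^*$ act on $\cO$.

\smallskip
\emph{Step 1: making periodic ideals invariant.}
Let $F:=\Frac\C_p\langle t\rangle$, with the automorphism $\tau\colon t\mapsto t+p$. Its fixed field is $\C_p$, since a nonconstant element of $F$ takes each value only finitely often on the closed unit disc. Let $\cO'$ be the local ring of $X_F$ at the $F$-point $\gamma$. It is faithfully flat over $\cO$. Since $(\sigma h)\circ\gamma=\tau(h\circ\gamma)$, the map $\sigma\otimes\tau$ induces a local endomorphism of $\cO'$. The cotangent space of $\cO'$ is $\Omega_{\cO/\Q_p}\otimes_\cO F$. It is spanned by the elements $d(\sigma h)$, because $\Phi$ is unramified at $\eta$. So Lemma~\ref{periods} applies to $\cO'$.

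Apply it to ideals extended from $\cO$, use faithful flatness, and pass to progressions modulo $q_0$. We may then assume that, for ideals $J$ of $\cO$,
\begin{equation}
\label{stable}
\sigma^q(J)\subseteq J\text{ for some }q\ge1\quad\Longrightarrow\quad\sigma(J)\cO=J.
\end{equation}

\smallskip
\emph{Step 2: a linear recurrence.}
We may assume that $S$ is not cofinite. Then some $g\in\cO(U)$ vanishes on $Y\cap U$ while $w_n:=g(x_n)$ is not eventually zero. The orbit is a Noetherian space in the Zariski topology, so its closed subsets $\bigcap_{a\le k}\Phi^{-a}\{g=0\}$ stabilize at some $k=k_0$. Consequently $(w_n)$ never has $k_0+1$ consecutive zeros.

Let $M\subseteq\fm$ be the ideal generated by all the $\sigma^ag$, and let $m:=\dim_{k(\eta)}M/\fm M$. The map $\sigma$ acts semilinearly on $M/\fm M$. Once some $\sigma^ag$ lies in the span of its predecessors, so do all later ones. Hence $g,\dots,\sigma^{m-1}g$ is a basis, and Nakayama's lemma gives a relation $\sum_{i=0}^mc_i\sigma^ig=0$ in $\cO$, with $c_i\in\cO(U)$ and $c_m(\eta)\ne0$. It holds on some neighbourhood $\{h\ne0\}$ of $\eta$. After multiplying the $c_i$ by $h$, we get
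\begin{equation}
\label{recurrence}
\sum_{i=0}^mc_i(x_n)w_{n+i}=0\qquad\text{for all }n\in\N.
\end{equation}

Put $W_n:=(w_n,\dots,w_{n+m-1})^{\mathsf T}$. If $W_n=0$, then $c_m(x_j)=0$ for some $j\in[n,n+k_0]$; otherwise \eqref{recurrence} would produce $k_0+1$ consecutive zeros. By \eqref{sparse zeros}, $W_n=0$ for only $O(\log^*N)$ integers in an interval of length $N$. In particular $m\ge1$, and it suffices to bound
$$S':=\{n\in S\colon W_n\ne0\}.$$
For $n\in S'$, let $\xi_n\in\Z_p^m$ be a multiple of $W_n$ of norm $1$. By \eqref{stable}, the elements $\sigma g,\dots,\sigma^mg$ also generate $M$, so $c_0(\eta)\ne0$.

Let $B$ be the $m\times m$ matrix with $c_m$ on the superdiagonal, last row $(-c_0,\dots,-c_{m-1})$, and zeros elsewhere. Then $B(x_n)W_n=c_m(x_n)W_{n+1}$. For $a\in\N$ define the row
$$v_a(t):=(1,0,\dots,0)\,B(\gamma(t+(a-1)p))\cdots B(\gamma(t+p))B(\gamma(t))\in\Lambda^m.$$
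Since $x_{n+j}\equiv\gamma(pn+pj)\pmod{p^n}$, we have
\begin{equation}
\label{return}
v_a(pn)\,\xi_n\equiv0\pmod{p^n}\qquad\text{if }n\in S'\text{ and }n+a\in S.
\end{equation}

Up to a nonzero factor, $v_a$ is the coordinate row of $\sigma^ag$ in $M/\fm M$, viewed in $F^m$ by means of $\gamma$. Let $b\ge0$ and $q\ge1$. The ideal generated by the $\sigma^{b+qa}g$, for $a\in\N$, is $\sigma$-stable by \eqref{stable}. So it equals $\sigma^b(M)\cO=M$. Therefore
\begin{equation}
\label{rank}
\text{the rows }v_{b+qa}\ (a\in\N)\text{ span }F^m,\text{ for all }b\ge0\text{ and }q\ge1.
\end{equation}

\smallskip
\emph{Step 3: eliminating $\xi_n$.}
Let $\overline M:=M\cO_{Y,\eta}$. The fibre ring $\bigoplus_k\overline M^k/\fm\overline M^k$ has dimension at most $s$, since the analytic spread of an ideal is at most the dimension of the local ring \cite[Proposition~5.1.6]{HS}. It is a quotient of $k(\eta)[T_0,\dots,T_{m-1}]$ via $T_i\mapsto\sigma^ig$. Choose homogeneous generators of the kernel. An element of $\fm\overline M^k$ is the value of a form of degree $k$ with coefficients in $\fm$. So these generators lift to forms $Q_j\in\cO[T]$ with $Q_j(g,\dots,\sigma^{m-1}g)=0$ in $\cO_{Y,\eta}$.

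As in Step 2, we multiply by a function not vanishing at $\eta$ to arrange that $Q_j\in\cO(U)[T]$ and $Q_j(x_n;W_n)=0$ for all $n\in S$. Then
\begin{equation}
\label{cone}
Q_j(\gamma(pn);\xi_n)\equiv0\pmod{p^n}\qquad\text{for }n\in S'.
\end{equation}
Apply Lemma~\ref{elimination} to these forms, taking for $D$ the image of $\cO(U)$ in $\Lambda$; its fraction field is $k(\eta)$. We obtain $\Theta(t;y_1,\dots,y_s)\ne0$. For $\mathbf a=(a_1,\dots,a_s)\in\N^s$ put
$$\Delta_{\mathbf a}(t):=\Theta(t;v_{a_1}(t),\dots,v_{a_s}(t))\in\Lambda.$$
Some coordinate of $\xi_n$ is a unit. So Lemma~\ref{elimination}(a), \eqref{return} and \eqref{cone} give
\begin{equation}
\label{resultant}
|\Delta_{\mathbf a}(pn)|\le p^{-n}\qquad\text{if }n\in S'\text{ and }n+a_1,\dots,n+a_s\in S.
\end{equation}
If $s=0$, this concerns the single nonzero function $\Theta(t)$, and Lemma~\ref{small values}(b) gives (a). Assume from now on that $s\ge1$.

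\smallskip
\emph{Step 4: a lower bound for the resultant.}
We claim that there is a constant $C_1$ such that, for every $\ell\ge2$ and every set $A$ of more than $C_1\log\ell$ integers in $[0,\ell]$, some $\mathbf a\in A^s$ satisfies
\begin{equation}
\label{good}
\|\Delta_{\mathbf a}\|\ge p^{-C_1\ell}.
\end{equation}

Scale the nonzero functions among the $c_i\circ\gamma$ to have norm $1$. In the ring of integers of a suitable finite extension $L/\Q_p$ there is a residue class at which none of their reductions vanishes. This class is uncountable, while a nonzero element of $\Lambda$ has finitely many zeros in it. So it contains a point $t_0$ such that $\Theta(t_0;\cdot)\ne0$ and all the countably many families in \eqref{rank} still have rank $m$ at $t_0$.

The functions $P_i(z):=c_i(\gamma(t_0+pz))$ have the form required in Lemma~\ref{recurrence lemma}. The solution of that recurrence with initial column $\lambda\in\C_p^m$ is
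$$u_a=v_a(t_0)\lambda\Big/\prod_{j<a}P_m(j).$$
By the choice of $t_0$, it vanishes on no infinite progression unless $\lambda=0$. Also $|P_m(j)|$ is independent of $j$. So there is a constant $C$ such that, for every $\lambda$,
\begin{equation}
\label{linear bound}
|v_a(t_0)\lambda|\ge p^{-C\ell}\|\lambda\|\quad\text{for all but at most $C\log\ell$ integers }a\in[0,\ell].
\end{equation}

Fix rows $y_1,\dots,y_s$ of norm at most $1$ with $\Theta(t_0;y_1,\dots,y_s)\ne0$, independently of $\ell$ and $A$. We replace them one at a time. Let $\delta_j$ be the degree of $\Theta$ in the $j$-th row. At the $j$-th stage, Lemma~\ref{elimination}(b) expresses $\Theta$, as a function of that row $y$, in the form $\kappa\prod_{i=1}^{\delta_j}(y\lambda_i)$ with $\|\lambda_i\|=1$. Since $\|y_j\|\le1$, the number $|\kappa|$ is at least the current value of $|\Theta|$. If $C_1\ge C\delta_j$, some $a_j\in A$ satisfies \eqref{linear bound} for all the $\lambda_i$. Replacing $y_j$ by $v_{a_j}(t_0)$ then multiplies $|\Theta|$ by at least $p^{-C\delta_j\ell}$. After $s$ stages we have $\|\Delta_{\mathbf a}\|\ge|\Delta_{\mathbf a}(t_0)|\ge p^{-C_1\ell}$, provided $C_1$ is large enough. This proves the claim.

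\smallskip
\emph{Step 5: counting.}
Let $I\subseteq\N$ consist of $N$ consecutive integers, with $N$ large, and let $\ell:=\lceil(N\log N)^{1/(s+2)}\rceil$. Call $n\in S'\cap I$ \emph{crowded} if $S$ has more than $C_1\log\ell$ elements in $[n,n+\ell]$. A block of $\ell$ consecutive integers contains at most $C_1\log\ell$ elements of $S'\cap I$ that are not crowded, as one sees by looking at the first of them. So there are $O((N/\ell)\log\ell)$ such elements in all.

If $n$ is crowded, Step 4 gives $\mathbf a\in[0,\ell]^s$ satisfying both \eqref{good} and the inequality in \eqref{resultant}. Now fix any $\mathbf a$ satisfying \eqref{good}. By $(*)$ we have $\wdeg\Delta_{\mathbf a}\le C_1\ell$. Apply Lemma~\ref{small values}(a) to $pN$ consecutive integers containing $pI$. It gives
$$|\Delta_{\mathbf a}(pn)|\ge(p^2N)^{-C_1\ell}$$
for all but at most $C_1\ell$ integers $n\in I$. This inequality is compatible with \eqref{resultant} only if $n=O(\ell\log N)$. Since there are $O(\ell^s)$ choices of $\mathbf a$, the number of crowded integers is $O(\ell^{s+1}+\ell\log N)$. Altogether
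$$\#(S'\cap I)=O\left(\frac{N\log\ell}{\ell}+\ell^{s+1}+\ell\log N\right)=O\left((N\log N)^{\frac{s+1}{s+2}}\right).$$
This proves (b).

\smallskip
\emph{Step 6: the case where $\eta$ is closed.}
Here the coordinates of $\gamma$ are algebraic over $\Q_p$, so $\gamma$ is constant. We argue as in the classical theorem of Poincar\'e and Perron. The matrix $B_\infty:=B(\gamma)/c_m(\gamma)$ is invertible. For large $n$ we have
$$W_{n+1}=(B_\infty+O(p^{-n}))W_n,$$
and hence $W_n\ne0$. Decompose $\C_p^m=\bigoplus_\rho V_\rho$ according to the absolute values $\rho$ of the eigenvalues of $B_\infty$. Using a suitably scaled Jordan basis, norm each $V_\rho$ so that $B_\infty$ multiplies norms by exactly $\rho$. Give $\C_p^m$ the maximum of these norms, and write $W_n^\rho$ for the components of $W_n$.

Let $\rho_n$ be the largest $\rho$ with $\|W_n^\rho\|=\|W_n\|$. For large $n$, the $\rho_n$-component of $W_{n+1}$ has norm $\rho_n\|W_n\|$, and the components with smaller $\rho$ have smaller norm. So $\rho_{n+1}\ge\rho_n$. Thus $\rho_n$ is eventually a constant $\rho$, and $\rho^{-n}\|W_n\|$ is eventually a positive constant.

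For $\rho'\ne\rho$ put $e_n:=\rho^{-n}\|W_n^{\rho'}\|$, and let $C'$ be a large constant. If $\rho'<\rho$, then $e_{n+1}\le\max\{(\rho'/\rho)e_n,C'p^{-n}\}$. If $\rho'>\rho$, an inequality $e_n>C'p^{-n}$ would give $e_{n+j}=(\rho'/\rho)^je_n$ for all $j$, although $(e_n)$ is bounded. In both cases $e_n$ decays exponentially. Finally, $B_\infty^{-n}W_n^\rho$ converges to some nonzero $\lambda\in V_\rho$, with error $O(p^{-n})$. Hence
$$w_n=u_n+O((\theta\rho)^n),\qquad u_n:=(1,0,\dots,0)B_\infty^n\lambda,$$
for some $\theta<1$.

All characteristic roots occurring in $(u_n)$ have absolute value $\rho$; let $\alpha$ be one of them. By Skolem's method there is $q$ such that each function $a\mapsto\alpha^{-(b+qa)}u_{b+qa}$ is given by an element of $\C_p\langle z\rangle$. These elements are nonzero by \eqref{rank}. Lemma~\ref{small values}(b) now gives (a).
\end{proof}

We return to the setting of Theorem~\ref{main result}, and write $x_n=\Phi^n(x)$. There is a finitely generated subring $R\subseteq K$ over which $X$ has a quasi-projective model $\cX$, such that $\Phi$ extends to an endomorphism of $\cX$, the point $x$ lies in $\cX(R)$, and $Y$ is defined over $K_0:=\Frac R$. Every finitely generated domain of characteristic $0$ embeds in $\Z_p$ for infinitely many $p$ \cite{Cassels}. In case (ii) we need to choose the embedding with some care. The argument goes back to \cite{BGHKST}, and a similar choice of prime is made in \cite{Huang}.

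\begin{lemma}
\label{prime}
Assume that $\Phi$ is finite. Let $\Sigma\subseteq X(K)$ be a finite set, disjoint from the orbit, with $\Phi(\Sigma)=\Sigma$. Then one can choose $R$ with $\Sigma\subseteq\cX(R)$, and an embedding $R\hookrightarrow\Z_p$ with $p$ odd, such that no $x_n$ is congruent modulo $p$ to a point of $\Sigma$.
\end{lemma}

\begin{proof}
Put $\Sigma':=\Phi^{-1}(\Sigma)\setminus\Sigma$. Enlarge $R$ so that it is smooth over $\Z[1/2]$, the map $\Phi$ is finite on $\cX$, and the points of $\Sigma\cup\Sigma'$ are disjoint sections whose union is the support of $\Phi^{-1}(\Sigma)$. Let $\F$ be the residue field of some maximal ideal of $R$, and let $k:=\#\cX(\F)$. All points of $\Phi^k(\cX(\F))$ are periodic, whereas the reductions of the points of $\Sigma'$ are not. So the finite $R$-scheme $\mathcal T:=\Phi^{-k}(\Sigma')$ has no $\F$-point above this ideal.

Let $L/K_0$ be a finite Galois extension over which all points of $\mathcal T(K)$ are defined. These points are integral over $R$. Choose an element of a decomposition group above our maximal ideal that induces the Frobenius over $\F$. It fixes no point of $\mathcal T(K)$, since a fixed point would reduce to an $\F$-point.

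By the Chebotarev theorem for schemes \cite[Chapter~9]{Serre}, every conjugacy class of $\operatorname{Gal}(L/K_0)$ is the Frobenius class of a Zariski dense set of closed points of $\Spec R$ with prime residue field. Over a dense open subset of $\Spec R$, reduction identifies $\mathcal T(K)$ with the set of points of each geometric fibre. We can therefore choose $R\to\F_p$ such that $\mathcal T(\F_p)=\emptyset$ and none of $x_0,\dots,x_k$ reduces into $\Sigma$. If $x_{n+1}$ were the first point to reduce into $\Sigma$, then $n\ge k$ and $x_{n-k}$ would give a point of $\mathcal T(\F_p)$. So there is no such point.

By Hensel's lemma, $R\to\F_p$ lifts to a homomorphism $R\to\Z_p$ that sends a system of \'etale coordinates to algebraically independent elements. Such a lift is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}]
If $x$ is preperiodic or $r=0$, then $S$ is a finite union of progressions, so we exclude these cases. Choose an embedding $R\hookrightarrow\Z_p$ with $p$ odd. In case (ii) choose it by Lemma~\ref{prime}, with $\Sigma$ the union of the cycles of the critical periodic points on $Y$. By Lemma~\ref{arcs}, it suffices to treat a $\Phi^q$-orbit $(x_{b+qn})_n$ with a limit arc $\gamma$. Let $\eta\in X_{\Q_p}$ be its generic point. If $\eta\notin Y_{\Q_p}$, Proposition~\ref{key}(a) applies.

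Suppose that $\eta\in Y_{\Q_p}$, and let $\eta_0\in Y_{K_0}$ be its image. This point is fixed by $\Phi^q$. So the irreducible components over $K$ of its closure are periodic subvarieties contained in $Y$. If $\Phi^q$ were ramified at $\eta$, they would be critical, because the ramification locus commutes with field extension. In case (i) this is excluded. In case (ii) it would force $\eta_0\in\Sigma$. Then $\gamma$ would be constant and equal to a point of $\Sigma$, contrary to the choice of $p$.

Hence Proposition~\ref{key} applies. If $\eta$ is closed we are in its case (a). Otherwise $s\le r-1$, so $(s+1)/(s+2)\le r/(r+1)$. This proves the first assertion. If $Y$ contains no periodic subvariety of positive dimension, then $\eta_0$ is closed, hence so is $\eta$. This proves the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonlinear}]
Consider the endomorphism
$$(t,y_1,\dots,y_d)\longmapsto\bigl(t+1,\,y_2,\dots,y_d,\,a(t)y_1+P(t,y_2,\dots,y_d)\bigr)$$
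of $\bA^{d+1}$. Its Jacobian determinant is $\pm a(t)$. Every periodic subvariety dominates the $t$-line, so none is critical. Apply Theorem~\ref{main result} to $x=(0,u_0,\dots,u_{d-1})$ and $Y=\{y_1=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Let $\Phi$ be the given endomorphism. Choose $R\hookrightarrow\Z_p$ so that $\Phi$ is unramified on $\cX$ and all the data are defined over $K_0$. Pass to a progression with a limit arc $\gamma\in U(\Lambda)$, and write again $\Phi$ and $x_n$ for the new map and orbit. Let $\eta$ be the generic point of the arc and $Z$ its closure.

Let $n\ge1$. The points $x_n$ and $\gamma(pn)$ are congruent modulo $p$, and their images under $\Phi^k$ are congruent modulo $p^k$. As $\Phi^k$ is unramified, the points themselves are congruent modulo $p^k$, for every $k$. So, after discarding the first term, we have $x_n=\gamma(pn)\in Z$ for all $n$.

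Along our progression, the vectors of $d$ consecutive terms of the sequence satisfy $\mathbf u_{n+1}=G(x_n)\mathbf u_n$, where the matrix $G$ is regular and invertible on an open set containing the orbit. Since $\Z_p$ is uncountable, some $h\in\cO(U)$ vanishes on the complement of this open set in $U_{\Q_p}$ and at no $x_n$. Replacing $h$ by a power of $ph$, we may assume that $hG$ has entries in $\cO(U)$. Define
$$\Psi\colon U\times\bA^d\lra\cX\times\bA^d,\qquad\Psi(y,\mathbf v)=(\Phi(y),(hG)(y)\mathbf v).$$
Start from $x_0$ and an integral multiple of $\mathbf u_0$ by a nonzero scalar. The $n$-th point of the $\Psi$-orbit lies on $Y:=Z\times\{v_1=0\}$ exactly when the first entry of $\mathbf u_n$ vanishes.

Apply Lemma~\ref{arcs} to $\Psi$. By Lemma~\ref{small values}(b), each limit arc projects to a reparametrization of $\gamma$, so its generic point $\tilde\eta$ lies above $\eta$. Since $\det(hG)$ does not vanish at $\eta$, all iterates of $\Psi$ are unramified at $\tilde\eta$. If $\tilde\eta\in Y$, then $\dim\cO_{Y,\tilde\eta}\le d-1$. Proposition~\ref{key} gives the result.
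\end{proof}

\section{Some remarks on the hypotheses}
\label{remarks}

\begin{remark}
\label{no rate}
No rate holds for general Noetherian spaces. Let $S\subseteq\N$ be any infinite set whose consecutive gaps tend to infinity. Declare the proper closed subsets of $\N$ to be the finite unions of finite sets and of sets $(S-k)\cap\N$ with $k\in\N$. Distinct translates of $S$ have finite intersection, so this defines a Noetherian topology. The map $n\mapsto n+1$ is continuous, and $S$ is the return set of $0$ to the closed set $S$. It contains no infinite progression, and $\nu_S(N)/N$ can tend to $0$ as slowly as we like.
\end{remark}

\begin{remark}
The hypotheses of Theorem~\ref{main result} were used only at the generic points of the limit arcs, for one embedding in $\Z_p$. So its first conclusion can fail only if, for every such embedding, the orbit is attracted along some progression to a critical periodic subvariety contained in $Y$. Also, Lemma~\ref{arcs} and Proposition~\ref{key} apply to rational maps, as long as the orbit stays in the domain of definition modulo $p$.
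\end{remark}

\begin{remark}
\label{cones}
Let $F$ be a rational self-map of an irreducible quasi-projective variety $X\subseteq\bP^k$ over $\C$, and let $x$ be a point whose orbit is well defined. Since $\C$ is uncountable, $F$ can be represented by forms of a common degree at least $2$ which have no common zero on the orbit. These forms define an endomorphism of $\bA^{k+1}$. The return set of $x$ to $Y$ equals the return set of a lift of $x$ to the cone over $\overline Y$, and the vertex of this cone is a critical fixed point. Thus Question~\ref{question}, even for polynomial maps of affine space, contains the corresponding question for all rational maps.
\end{remark}

\end{document}
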